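\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zeros of a growing number of derivatives: a short proof]{A short proof of convergence for the zeros of a growing number of derivatives of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be the monic polynomial whose $n$ roots are drawn independently from an arbitrary probability measure $\mu$ on $\C$. Michelen and Vu proved that the empirical measure of the zeros of $P_n^{(k)}$ converges to $\mu$ in probability when $k\le \log n/(5\log\log n)$. We give a short elementary proof, valid for all $k=o(\sqrt n)$. It rests on Taylor's formula, Cauchy's estimate and the central limit theorem for a one-dimensional random walk.
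\end{abstract}

\maketitle

\section{Introduction}

Fix a Borel probability measure $\mu$ on $\C$, draw points $X_1,X_2,\ldots$ from it independently, and form
\[
P_n(z)=\prod_{j=1}^n (z-X_j).
\]
For $0\le k<n$, the zeros of the $k$th derivative, counted with multiplicity, define a random probability measure
\[
\mu_n^{(k)}:=\frac1{n-k}\sum_{\zeta:\,P_n^{(k)}(\zeta)=0}\delta_\zeta .
\]
The measures $\mu_n^{(0)}$ tend to $\mu$ by the law of large numbers, and one asks how many derivatives this convergence survives. Pemantle and Rivin \cite{PR} raised the question for $k=1$. After partial results in \cite{PR,Sub}, Kabluchko \cite{Kab} proved convergence in probability for $k=1$ and every $\mu$, and Byun, Lee and Reddy \cite{BLR} did so for each fixed $k$. Michelen and Vu \cite[Theorem 1.1]{MV} then allowed $k$ to grow, subject to $k\le \log n/(5\log\log n)$. Their proof combines the anti-concentration theorem of Meka, Nguyen and Vu \cite{MNV} for polynomials in independent variables, a tightness estimate from the Poisson--Jensen formula, and a lemma of Tao and Vu \cite{TV}.

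More is now known. Almost sure convergence was obtained for $k=1$ in \cite{AMP} and for fixed $k$ in \cite{MV2}. Angst, Nguyen and Poly \cite{ANP} reached $k=o(n/\log n)$ for large classes of measures, and Jalowy \cite{Jal} reached $k=o(n)$ under logarithmic integrability assumptions. Zhu \cite{Zhu} proved almost sure convergence for every $\mu$ and every $k=o(n)$. That proof separates measures carried by a polar set from the rest. It uses compactness of subharmonic functions, removability of polar singularities, Warren's bound on sign patterns and the Vapnik--Chervonenkis inequality.

Our purpose is to prove the theorem of Michelen and Vu with none of these tools. The argument gives a wider range of $k$ at no extra cost.

\begin{theorem}\label{thm:main}
For every probability measure $\mu$ on $\C$ and every sequence of nonnegative integers $k=k(n)=o(\sqrt n)$, the measures $\mu_n^{(k)}$ converge weakly to $\mu$ in probability. In particular, this holds when $k\le \frac{\log n}{5\log\log n}$.
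\end{theorem}

The statement is contained in Zhu's theorem; our contribution is the proof, which we now outline. Put $Q_n:=P_n^{(k)}/k!$. As in \cite{Kab,MV}, we begin with the identity
\begin{equation}\label{eq:laplace}
\frac{n-k}{n}\int\varphi\,d\mu_n^{(k)}-\int\varphi\,d\mu_n^{(0)}
=\frac1{2\pi n}\int_\C \log\left|\frac{Q_n(z)}{P_n(z)}\right|\Delta\varphi(z)\,dm(z),
\end{equation}
valid for smooth compactly supported $\varphi$ because $\Delta\log|z-\zeta|=2\pi\delta_\zeta$. Here $m$ is area measure. The difficulty is to show that $|Q_n|$ is not exponentially smaller than $|P_n|$.

In \cite{MV} this is done at a fixed point $z$, where $Q_n/P_n$ is a polynomial of degree $k$ in independent variables. We compare the maxima of $|P_n|$ and $|Q_n|$ on a small disk instead. If $Q_n$ is very small throughout the disk, then $P_n$ is close there to a polynomial of degree less than $k$. This forces $\log|P_n(z)/P_n(w)|=O(k)$ for a quarter of all pairs $z,w$ in the disk. But $\log|P_n(z)/P_n(w)|$ is a sum of $n$ i.i.d.\ real variables, and such a sum is rarely so small:

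\begin{lemma}\label{lem:walk}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ real random variables that are not almost surely constant. If $t_n=o(\sqrt n)$, then $\P(|\xi_1+\dots+\xi_n|\le t_n)\to0$.
\end{lemma}

This is a weak form of the classical Kolmogorov--Rogozin inequality \cite{Rog}. We derive it from the central limit theorem in Section~\ref{sec:walk}.

Two of the ideas above have precedents. Kabluchko \cite{Kab} handled $k=1$ through anti-concentration of a different random walk, $\sum_j (z-X_j)^{-1}$. Zhu \cite{Zhu} also exploits smallness of $P_n^{(k)}$ on more than a single point, and also splits off from $P_n$ a part of degree less than $k$. The step that shortens the proof is to test that approximation against the walk $\log|P_n(z)/P_n(w)|$, which does not depend on $k$.

\subsection{Notation}
All disks are closed, and $B_r(z)$ has radius $r$ and center $z$. For a polynomial $F$ and a disk $B$ we set $\|F\|_B:=\max_{B}|F|$. We always take $n$ large enough that $k<n$, so that $Q_n\not\equiv0$.

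\section{Proof of the main result}

The theorem follows from two lemmas. The first is deterministic and says that replacing a polynomial by its maximum over a small disk costs little on average. It is an elementary substitute for Hartogs' lemma on subharmonic functions.

\begin{lemma}\label{lem:max}
For every nonzero polynomial $F$, every disk $B$ of radius $r$ and every $h>0$,
\[
\int_B \log\frac{\|F\|_{B_h(z)}}{|F(z)|}\,dm(z)\le 2\pi r h\deg F .
\]
\end{lemma}

The second compares the maxima of $P_n$ and $Q_n$.

\begin{lemma}\label{lem:disk}
Suppose that $\mu$ is not a point mass and that $k=o(\sqrt n)$. For every disk $B$ of radius at most $1$,
\[
\P\left(\|P_n\|_B> e^{10k}\|Q_n\|_B\right)\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu$ is a point mass then $\mu_n^{(k)}=\mu$, so suppose it is not. Fix a disk $D$ of radius $R$ and a number $h\in(0,1)$, and cover $D$ by finitely many disks of radius $h/2$. By Lemma~\ref{lem:disk}, with probability tending to one, each disk $B$ of the cover satisfies $\|P_n\|_B\le e^{10k}\|Q_n\|_B$. We work on this event.

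If $z\in B$ then $B\subset B_h(z)$. Hence for every $z\in D$ we have
\[
|P_n(z)|\le e^{10k}\|Q_n\|_{B_h(z)}
\qquad\text{and}\qquad
|Q_n(z)|\le h^{-k}\|P_n\|_{B_h(z)},
\]
the second inequality being Cauchy's estimate. Divide the first by $|Q_n(z)|$ and the second by $|P_n(z)|$, and take logarithms. Away from the zeros of $P_nQ_n$ this gives
\[
\left|\log\left|\frac{Q_n(z)}{P_n(z)}\right|\right|
\le 10k+k\log\frac1h+\log\frac{\|Q_n\|_{B_h(z)}}{|Q_n(z)|}+\log\frac{\|P_n\|_{B_h(z)}}{|P_n(z)|},
\]
since all four terms on the right are nonnegative. Integrating and applying Lemma~\ref{lem:max} to $Q_n$ and $P_n$, we get
\begin{equation}\label{eq:L1}
\frac1n\int_D\left|\log\left|\frac{Q_n}{P_n}\right|\right|dm
\le \pi R^2\Big(10+\log\frac1h\Big)\frac kn+4\pi Rh .
\end{equation}
As $k/n\to0$ and $h$ is arbitrary, the left side tends to $0$ in probability.

Now let $\varphi$ be smooth and compactly supported, and choose $D$ to contain its support. The right side of \eqref{eq:laplace} tends to $0$ in probability, so the law of large numbers gives $\int\varphi\,d\mu_n^{(k)}\to\int\varphi\,d\mu$ in probability. Countably many such $\varphi$ suffice to test weak convergence of probability measures to $\mu$, and the theorem follows.
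\end{proof}

\subsection{Proof of Lemma \ref{lem:max}}
Let $\zeta_1,\ldots,\zeta_d$ be the zeros of $F$, with multiplicity. If $F(z)\ne0$ and $|w-z|\le h$, then $|w-\zeta_j|\le|z-\zeta_j|+h$, and so
\[
\log\frac{|F(w)|}{|F(z)|}\le\sum_{j=1}^d\log\Big(1+\frac h{|z-\zeta_j|}\Big)\le\sum_{j=1}^d\frac h{|z-\zeta_j|}.
\]
Take the maximum over $w$ and integrate over $z\in B$. Among disks of radius $r$, the integral of $|z-\zeta_j|^{-1}$ is largest on the one centered at $\zeta_j$, where it equals $2\pi r$. \qed

\subsection{Proof of Lemma \ref{lem:disk}}
Let $\mathcal E_n$ be the event $\{\|P_n\|_B>e^{10k}\|Q_n\|_B\}$. It is empty when $k=0$, so we may assume $k\ge1$. We first show that on this event $|P_n|$ varies little over much of $B$.

\begin{claim}\label{cl:flat}
On $\mathcal E_n$, the inequality $|P_n(z)|\ge e^{-10k}\|P_n\|_B$ holds on a subset of $B$ of area at least $m(B)/2$.
\end{claim}

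\begin{proof}[Proof of Claim \ref{cl:flat}]
Let $r\le1$ be the radius of $B$ and put $P=P_n/\|P_n\|_B$. Let $T$ be the Taylor polynomial of $P$ of order $k-1$ at the center of $B$. Taylor's formula with integral remainder gives
\[
\|P-T\|_B\le r^k\,\frac{\|P^{(k)}\|_B}{k!}\le\frac{\|Q_n\|_B}{\|P_n\|_B}< e^{-10k}.
\]
In particular $\|T\|_B\ge1/2$. Since $B\subset B_{2r}(z)$ for each $z\in B$, Lemma~\ref{lem:max} with $F=T$ and $h=2r$ yields
\[
\int_B\log\frac{\|T\|_B}{|T(z)|}\,dm(z)\le 4\pi r^2k=4k\,m(B).
\]
The integrand is nonnegative, so by Markov's inequality it is at most $8k$ on at least half of $B$. At such points
\[
|P(z)|\ge |T(z)|-e^{-10k}\ge\tfrac12e^{-8k}-e^{-10k}\ge e^{-10k},
\]
where the last step uses $e^{2k}\ge4$.
\end{proof}

Define
\[
S_n(z,w):=\log\left|\frac{P_n(z)}{P_n(w)}\right|=\sum_{j=1}^n g_{z,w}(X_j),
\qquad
g_{z,w}(x):=\log\left|\frac{z-x}{w-x}\right| .
\]
If $z$ and $w$ both lie in the set provided by Claim~\ref{cl:flat}, then $|S_n(z,w)|\le10k$. Thus on $\mathcal E_n$ this bound holds for at least a quarter of the pairs in $B\times B$, and Fubini's theorem gives
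\begin{equation}\label{eq:fubini}
\frac{m(B)^2}{4}\,\P(\mathcal E_n)\le\int_B\int_B\P\big(|S_n(z,w)|\le10k\big)\,dm(z)\,dm(w).
\end{equation}

It remains to check that Lemma~\ref{lem:walk} applies for almost every pair $(z,w)$. Choose distinct points $a,b$ in the support of $\mu$. For almost every pair, neither $z$ nor $w$ is an atom of $\mu$ or equal to $a$ or $b$. For almost every pair we also have $g_{z,w}(a)\ne g_{z,w}(b)$. Indeed, equality means that
\[
\left|\frac{z-a}{z-b}\right|=\left|\frac{w-a}{w-b}\right|,
\]
which for fixed $w$ confines $z$ to a circle or a line.

For a pair with these properties, $g_{z,w}(X_1)$ is almost surely finite. It is not almost surely constant, because $g_{z,w}$ is continuous at the support points $a$ and $b$ and takes different values there. By Lemma~\ref{lem:walk} with $t_n=10k$, the integrand in \eqref{eq:fubini} tends to $0$ almost everywhere. Dominated convergence gives $\P(\mathcal E_n)\to0$. \qed

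\section{Anticoncentration of random walks}\label{sec:walk}

Lemma~\ref{lem:walk} assumes no moments, so we condition on the large steps before applying the central limit theorem.

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Choose $M$ so large that $p:=\P(|\xi_1|\le M)>0$ and the law of $\xi_1$ conditioned on $|\xi_1|\le M$ has variance $\sigma^2>0$. Let $W_N$ be a sum of $N$ independent variables with this conditional law. In the central limit theorem the distribution functions converge uniformly, so there are numbers $\eta_N\to0$ such that
\[
\P(|W_N-x|\le t)\le\frac{t}{\sigma\sqrt N}+\eta_N
\qquad\text{for all }x\in\R,\ t\ge0 .
\]
Condition on the set $I=\{j\le n:|\xi_j|\le M\}$ and on the values $\xi_j$ for $j\notin I$. Then $\xi_1+\dots+\xi_n$ is distributed as a constant plus $W_{|I|}$. Therefore
\[
\P(|\xi_1+\dots+\xi_n|\le t_n)\le\P\Big(|I|<\frac{pn}2\Big)+\frac{t_n}{\sigma\sqrt{pn/2}}+\sup_{N\ge pn/2}\eta_N .
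\]
The first term tends to $0$ by the law of large numbers, the second because $t_n=o(\sqrt n)$, and the third because $\eta_N\to0$.
\end{proof}

\section{Comments and Open Problems}

The hypothesis $k=o(\sqrt n)$ entered only through Lemma~\ref{lem:walk}; every other step needs just $k=o(n)$. When the walk $S_n(z,w)$ has a drift, the same proof therefore recovers a special case of Zhu's theorem.

\begin{remark}\label{rem:drift}
Let $U(z)=\int\log\frac{|z-x|}{1+|x|}\,d\mu(x)$, an integral that converges absolutely for almost every $z$. Suppose that every level set of $U$ has area zero, and let $k=o(n)$. By the strong law of large numbers and Fubini's theorem, almost surely $S_n(z,w)/n\to U(z)-U(w)\neq0$ for almost every pair $(z,w)$. For each disk $B$ of radius at most $1$, the proportion of pairs in $B\times B$ with $|S_n(z,w)|\le 10k$ then tends to $0$. By Claim~\ref{cl:flat}, $\mathcal E_n$ occurs only finitely often. Hence \eqref{eq:L1} holds for all large $n$, and $\mu_n^{(k)}\to\mu$ almost surely.
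\end{remark}

For the uniform measure on the unit circle, $U$ is constant in the unit disk. There the walk is centered and has size of order $\sqrt n$, so our argument stops at that scale. It would be interesting to find an equally direct proof that $\|P_n\|_B\le e^{o(n)}\|Q_n\|_B$ with high probability for every $\mu$ and every $k=o(n)$. By the proof of Theorem~\ref{thm:main}, this would give convergence in probability in the whole range covered by \cite{Zhu}.

Finally, we never estimate $Q_n/P_n$ from below at a prescribed point. The proof thus bypasses, and does not settle, the anti-concentration conjecture for elementary symmetric polynomials stated in \cite[Conjecture 4.1]{MV}.

\begin{thebibliography}{99}

\bibitem{AMP}
J.~Angst, D.~Malicet, and G.~Poly.
\newblock Almost sure behavior of the critical points of random polynomials.
\newblock arXiv:2301.06973, 2023.

\bibitem{ANP}
J.~Angst, O.~Nguyen, and G.~Poly.
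\newblock Convergence of higher derivatives of random polynomials with independent roots.
\newblock arXiv:2601.01212, 2026.

\bibitem{BLR}
S.-S. Byun, J.~Lee, and T.~R. Reddy.
\newblock Zeros of random polynomials and their higher derivatives.
\newblock {\em Trans. Amer. Math. Soc.}, 375(9):6311--6335, 2022.

\bibitem{Jal}
J.~Jalowy.
\newblock Heat flow and repeated differentiation of polynomials with i.i.d.\ roots.
\newblock arXiv:2609.24867, 2026.

\bibitem{Kab}
Z.~Kabluchko.
\newblock Critical points of random polynomials with independent identically distributed roots.
\newblock {\em Proc. Amer. Math. Soc.}, 143(2):695--702, 2015.

\bibitem{MNV}
R.~Meka, O.~Nguyen, and V.~Vu.
\newblock Anti-concentration for polynomials of independent random variables.
\newblock {\em Theory Comput.}, 12:Paper No. 11, 2016.

\bibitem{MV}
M.~Michelen and X.-T. Vu.
\newblock Zeros of a growing number of derivatives of random polynomials with independent roots.
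\newblock arXiv:2212.11867, 2022.

\bibitem{MV2}
M.~Michelen and X.-T. Vu.
\newblock Almost sure behavior of the zeros of iterated derivatives of random polynomials.
\newblock arXiv:2307.06788, 2023.

\bibitem{PR}
R.~Pemantle and I.~Rivin.
\newblock The distribution of zeros of the derivative of a random polynomial.
\newblock In {\em Advances in combinatorics}, pages 259--273. Springer, Heidelberg, 2013.

\bibitem{Rog}
B.~A. Rogozin.
\newblock An estimate for concentration functions.
\newblock {\em Theory Probab. Appl.}, 6:94--97, 1961.

\bibitem{Sub}
S.~D. Subramanian.
\newblock On the distribution of critical points of a polynomial.
\newblock {\em Electron. Commun. Probab.}, 17:no. 37, 2012.

\bibitem{TV}
T.~Tao and V.~Vu.
\newblock Random matrices: universality of {ESD}s and the circular law.
\newblock {\em Ann. Probab.}, 38(5):2023--2065, 2010.
\newblock With an appendix by M.~Krishnapur.

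\bibitem{Zhu}
H.~Zhu.
\newblock Convergence for small-order derivatives of random polynomials with independent roots.
\newblock arXiv:2609.15984, 2026.

\end{thebibliography}

\end{document}
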